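\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[width=15cm,height=21cm]{geometry}
\usepackage{tikz-cd}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\MZ}{\mathbf{M}\mathbb{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\KQ}{\mathbf{KQ}}
\newcommand{\kq}{\mathbf{kq}}
\newcommand{\kgl}{\mathbf{kgl}}
\newcommand{\KMil}{\mathbf{K}^{\mathsf{M}}}
\newcommand{\kmil}{\mathbf{k}^{\mathsf{M}}}
\newcommand{\KMW}{\mathbf{K}^{\mathsf{MW}}}
\newcommand{\Witt}{\mathbf{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
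\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sq}{\mathsf{Sq}}
\newcommand{\sq}{\mathsf{S}}
\newcommand{\Top}{\mathsf{top}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\forget}{\mathrm{forget}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sY}{\mathsf{Y}}

\title{{\bf The $2$-line of the motivic sphere spectrum: \\ a short proof and a correction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short calculation, without spectral sequences, of the kernel of the unit map for very effective hermitian $K$-theory on the $2$-line, over all fields of characteristic not two. The result is the formula of R\"ondigs, Spitzweck and {\O}stv{\ae}r with a correction term. The uncorrected formula fails over $\QQ_2$.
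\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}
\label{section:introduction}

The homotopy groups of the motivic sphere spectrum $\unit$ over a field $F$ are arranged in lines, the $s$-line being $\bigoplus_{n}\pi_{n+s,n}\unit$. Morel showed that the negative lines vanish and that the $0$-line is Milnor-Witt $K$-theory \cite{morel.pi0}, \cite{morel.connectivity}. R\"ondigs, Spitzweck and {\O}stv{\ae}r described the next two lines by comparing $\unit$ with the very effective cover $\kq$ of hermitian $K$-theory \cite{rso.first}, \cite{rso.second}. For the $2$-line, \cite[Theorem 1.2]{rso.second} asserts that there is an exact sequence
\begin{equation}
\label{eq:rso}
0\to H^{1-n,2-n}(F)/24\oplus\KMil_{4-n}(F)/2\to\pi_{n+2,n}\unit\to\pi_{n+2,n}\kq
\end{equation}
after inverting the exponential characteristic $c\neq 2$ of $F$. Their proof, the only one known to us, determines the differentials and extensions in the slice spectral sequences for $\unit$ and $\kq$ in a range, and then compares $\unit$ with its $\eta$-completion.

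This paper gives a shorter route. It also shows that \eqref{eq:rso} cannot be proved exactly as stated, since it is false for some fields of characteristic zero. The missing term is
\[
\Delta_n(F):=\bigl\{\{-1\}^2a \bmod 2 \ :\ a\in\KMil_{-1-n}(F),\ \{-1\}^3a=0\bigr\}\subset\KMil_{1-n}(F)/2.
\]

\begin{theorem}
\label{theorem:2line}
Let $F$ be a field of exponential characteristic $c\neq 2$. After inverting $c$, there is for every integer $n$ an exact sequence
\[
0\to\Delta_n(F)\to H^{1-n,2-n}(F)/24\oplus\KMil_{4-n}(F)/2\to\pi_{n+2,n}\unit\to\pi_{n+2,n}\kq
\]
whose last map is induced by the unit of $\kq$. The sum of these sequences is $\KMW(F)$-linear and natural in $F$. The group $\Delta_n(F)$ maps into the first summand. The second summand consists of the multiples of $\nu^2$, and it splits off $\pi_{n+2,n}\unit$. Consequently $\pi_{6,4}\unit$ has order two, and the $2$-line vanishes in weights $n\geq 5$.
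\end{theorem}

\begin{corollary}
\label{cor:rso}
The sequence \eqref{eq:rso} is exact in each of the following cases:
\begin{enumerate}
\item $n\geq 0$;
\item $-1$ is a sum of two squares in $F$, for instance if $c>2$;
\item $F$ is $\RR$ or a number field with a real embedding.
\end{enumerate}
For $F=\QQ_2$ and $n=-1$ there is no exact sequence \eqref{eq:rso}. In this case its first term is $\ZZ/24$, while the kernel of $\pi_{1,-1}\unit\to\pi_{1,-1}\kq$ is $\ZZ/12$.
\end{corollary}

We are not aware of an earlier correction; \eqref{eq:rso} is quoted unchanged in the recent survey \cite{morris}. The $E^2$-pages in \cite{rso.second} agree with our example. The discrepancy arises in the last step of that paper, see Remark~\ref{rem:snake}.
\vspace{0.1in}

Let $\sC$ be the cofiber of $\unit\to\kq$. The kernel we seek is the cokernel of $\kq\to\sC$ on $3$-lines, and we find it in three steps.

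In Section~\ref{section:kq}, a Hurewicz argument produces a map $\phi\colon\sC\to\Sigma^{4,2}\MZ$ which is surjective on $3$-lines, and whose kernel accounts for the multiples of $\nu^2$. The only computation involved is that of the multiplicative formal group law in degrees at most four.

In Section~\ref{section:nu}, we observe that the Adem relation for $\Sq^4\Sq^4$ holds on the spectrum $\MZ/(2,\tau)$. The homotopy of this spectrum lies on a single line. The associated secondary operation therefore retracts the whole $2$-line of $\unit$ onto $\KMil/2\{\nu^2\}$.

In Sections~\ref{section:spherical} and~\ref{section:2line}, we determine the image of $\phi$ on the $3$-line of $\kq$. If $-1$ is a sum of two squares, the relevant mod-$24$ classes come from the sphere, on which $\phi$ vanishes. The general case follows by passing to the function field of the conic $x^2+y^2+z^2=0$. The classes lost in this passage give $\Delta_n(F)$.
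\vspace{0.1in}

The results we quote are Morel's theorems, the norm residue theorem and its complement \cite{ovv}, the structure of the motivic Steenrod algebra, and Theorems~\ref{thm:kq}--\ref{thm:mgl} below. Beyond the $0$-line, their only information on the homotopy groups of $\unit$ is the vanishing of two lines after inverting $\eta$, which \cite{rso.second} quotes as well. We do not use the positive slices of $\unit$, any slice differential, or the calculation of the $1$-line.

Several ideas are taken from \cite{rso.second}: the comparison with $\kq$, the passage to mod-$24$ coefficients and to generators defined over small fields, the use of \cite{ovv}, and the identification of $\eta\eta_\Top^2$ with the root of unity $-1$. The map $\phi$ and the secondary operation are modeled on constructions of Adams \cite{adams.chern}, \cite{adams.hopf}. Lemma~\ref{lem:hurewicz} is an elementary variant of Bachmann's conservativity theorem \cite{bachmann.conservativity}. The cofiber $\sC$ underlies the $\kq$-resolution of \cite{culver-quigley}, and $\MZ/(2,\tau)$ is used for calculations in \cite{bachmann-hopkins}. Lifts of Bott elements to Moore spectra were studied in \cite{beo}, and such lifts are applied to motivic stable stems in \cite{bbx}.
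\vspace{0.1in}

Our notation follows \cite{rso.second}.
\vspace{0.1in}

\begin{tabular}{l|l}
$F$, $F_0$ & field of exponential characteristic $c\neq2$, its prime field \\
$\M A$, $\MGL$ & motivic Eilenberg-MacLane spectrum, algebraic cobordism \\
$\kgl$, $\kq$ & very effective algebraic and hermitian $K$-theory \\
$\KMW$, $\KMil$, $\kmil$ & Milnor-Witt, Milnor and mod-$2$ Milnor $K$-theory of $F$ \\
$H^{p,q}$, $h^{p,q}$, $h^{p,q}_m$ & integral, mod-$2$ and mod-$m$ motivic cohomology of $F$ \\
$\pr_m$, $\inc_m$ & reduction modulo $m$, map induced by $\ZZ/m\subset\ZZ/24$ \\
$\tau\in h^{0,1}$, $\rho\in h^{1,1}$ & the classes of $-1$ \\
$\eta\in\pi_{1,1}\unit$, $\eta_\Top\in\pi_{1,0}\unit$ & motivic and topological Hopf maps
\end{tabular}
\vspace{0.1in}

\noindent
From now on $c$ is inverted in all groups and spectra. In particular $\ZZ/24$ means $\ZZ/8$ if $c=3$. Spectra belong to $\SH(F_0)$. We write $\pi_{s+(w)}\sE=\pi_{s+w,w}\sE$ for the homotopy groups of the base change of $\sE$ to $F$, and $\pi_s\sE=\bigoplus_w\pi_{s+(w)}\sE$ for the $s$-line, a $\KMW$-module. It is the stalk at $F$ of the homotopy module $\upi_s\sE$. The formation of $\kq$ commutes with this base change \cite[Lemma B.1]{bachmann-hoyois}. We call $\sE$ \emph{$m$-connective} if $\upi_s\sE=0$ for $s<m$.

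\section{The unit map for very effective hermitian $K$-theory}
\label{section:kq}

Set $\sT:=\Sigma^{4,2}\MZ$, so that
\[
\pi_{2+(n)}\sT=\KMil_{2-n},\qquad \pi_{3+(n)}\sT=H^{1-n,2-n}.
\]
We will compare $\sT$ with the third term of the cofiber sequence $\unit\to\kq\to\sC\xrightarrow{\partial}\Sigma^{1,0}\unit$. First we recall three known results.

\begin{theorem}[{\cite[\S2]{aro}, \cite[Theorems 16 and 17]{bachmann.slices}}]
\label{thm:kq}
There is a cofiber sequence $\Sigma^{1,1}\kq\xrightarrow{\eta}\kq\xrightarrow{\forget}\kgl$. There is a tower $\sG_3\to\sG_2\to\sG_1\to\sG_0=\kq$ whose layers $\sL_j=\sG_j/\sG_{j+1}$ are
\[
\sL_0=\widetilde{\MZ},\qquad\sL_1=\Sigma^{1,0}\MZ/2,\qquad\sL_2=\Sigma^{2,1}\MZ/2,
\]
and a cofiber sequence $\Sigma^{8,4}\kq\to\sG_3\xrightarrow{\gamma}\sT$. Here $\widetilde{\MZ}$ is Milnor-Witt motivic cohomology, and the unital map $\widetilde{\MZ}\to\MZ$ is an isomorphism on $\upi_s$ for $s\neq0$.
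\end{theorem}

Thus $\sG_1$ is $1$-connective, $\sG_3$ is $2$-connective, and $\gamma$ is bijective on $\pi_2$ and $\pi_3$.

\begin{theorem}[{\cite{morel.pi0}, \cite[Theorem 8.3]{roendigs.eta}, \cite[\S3]{aro}}]
\label{thm:eta}
The map $\unit[\eta^{-1}]\to\kq[\eta^{-1}]$ is an isomorphism on $\upi_0$. Its source has $\upi_1=\upi_2=0$. Its target is connective Witt theory, and so has $\upi_1=\upi_2=\upi_3=0$.
\end{theorem}

It follows that $\sC[\eta^{-1}]$ is $4$-connective.

Let $\beta\in\pi_{2,1}\kgl$ be the Bott element, with the sign for which the formal group law is $x+y+\beta xy$. Choose generators $x_i\in\pi_{2i,i}\MGL$ of the Lazard ring such that $x_1$ maps to $\beta$ and $x_i$ maps to zero for $i\geq2$.

\begin{theorem}[{\cite[\S6, Theorem 7.12]{hoyois}, \cite{spitzweck}, \cite{levine-tripathi}}]
\label{thm:mgl}
The orientations induce equivalences $\MGL/(x_1,x_2,\dotsc)\simeq\MZ$ and $\MGL/(x_2,x_3,\dotsc)\simeq\kgl$. The $\MZ$-module $\MZ\wedge\MGL$ is free on the monomials in the standard classes $b_i$ of bidegree $(2i,i)$. The formal group law of $\MGL$ has exponential $b(x)=\sum_{i\geq0}b_ix^{i+1}$ over $\ZZ[b]=\ZZ[b_1,b_2,\dotsc]$, where $b_0=1$.
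\end{theorem}

For $s\geq 1$, the motivic cohomology of a field in nonpositive weights gives
\begin{equation}
\label{eq:layers}
\pi_{s+(w)}\sL_j=0\quad(w\geq j),\qquad
\pi_{s+(j-1)}\sL_j=\begin{cases}\ZZ/2&s=1\\0&s>1\end{cases}\quad(j=1,2).
\end{equation}
In particular $\pi_{3,1}(\kq/\sG_3)=0$, $\pi_{3,2}\kq=0$, and $\pi_{2+(n)}\kq=\pi_{2+(n)}\sG_3=\KMil_{2-n}$ for $n\geq2$.

\begin{lemma}
\label{lem:generators}
The images of $\eta_\Top$ and $\eta\eta_\Top$ in $\pi_1\kq$ lift uniquely to $\sG_1$ and $\sG_2$, and they generate $\pi_{1,0}\sL_1$ and $\pi_{2,1}\sL_2$, respectively. The group $\pi_{4,2}\kq=\pi_{4,2}\sG_3$ has a generator $\alpha$ with $\forget(\alpha)=2\beta^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:layers}, the lifts exist uniquely and $\pi_{2,1}\kq=\pi_{2,1}\sL_2=\ZZ/2$. To see that they give generators, we may assume that $F$ is algebraically closed. Then $\pi_{1,0}\sL_2=h^{1,1}=0$, so $\pi_{1,0}\kq=\pi_{1,0}\sL_1=\ZZ/2$. The element $\eta_\Top$ is nonzero here, since it maps to $-1\in K_1(F)=\pi_{1,0}\kgl$. The map $\eta\colon\pi_{1,0}\kq\to\pi_{2,1}\kq$ is onto, since its cokernel embeds in $\pi_{2,1}\kgl=\ZZ$. The last claim follows from the exact sequence $\pi_{4,2}\kq\to\pi_{4,2}\kgl\to\pi_{2,1}\kq\to\pi_{3,2}\kq=0$.
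\end{proof}

We normalize $\gamma$ so that $\gamma(\alpha)=1$.

Next we turn to motives. Write $\CH_q(\sE)$ for $\pi_{2q,q}(\MZ\wedge\sE)$, taken over $F_0$. Recall that $H^{p,q}=0$ for $q<0$, that $H^{\ast,0}=\ZZ$, and that $H^{2q,q}=0$ for $q\neq0$, and similarly with coefficients. Hence there are no nonzero $\MZ$-module maps $\Sigma^{p,q}\M A\to\Sigma^{p',q'}\M A'$ for $q>q'$. A module map between finite wedges of the form $\bigvee_q\Sigma^{2q,q}\M A_q$ is therefore triangular, and it is an equivalence if it is bijective on all $\pi_{2q,q}$. Set
\[
u:=b_1^2-b_2,\qquad t:=b_3-b_1u.
\]

\begin{lemma}
\label{lem:motives}
There are equivalences of $\MZ$-modules
\begin{align*}
\MZ\wedge\kgl&\simeq\MZ\vee\Sigma^{2,1}\MZ\{b_1\}\vee\Sigma^{4,2}\MZ\{u\}\vee\Sigma^{6,3}\MZ\{b_1u\}\vee\Sigma^{6,3}\MZ/2\{t\}\vee\sR_4,\\
\MZ\wedge\MZ&\simeq\MZ\vee\Sigma^{2,1}\MZ/2\{b_1\}\vee\Sigma^{4,2}\MZ/6\{u\}\vee\sR_3,
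\end{align*}
where $\sR_m$ is built from cells $\Sigma^{p,q}\MZ$ with $p\geq2q\geq2m$, and so is $m$-connective. In $\CH_2(\kgl)$ we have $b_1^2=3u$, $b_2=2u$ and $\beta^2=12u$.
\end{lemma}

\begin{proof}
Let $r\in\{1,2\}$ and consider the Koszul filtration of $\MZ\wedge\MGL/(x_r,x_{r+1},\dotsc)$. Its first two layers form the wedge, over all weights $q$, of the cones obtained by applying $\Sigma^{2q,q}\M(-)$ to
\[
(x_i)_{i\geq r}\colon\bigoplus_{i\geq r}\ZZ[b]_{q-i}\to\ZZ[b]_q.
\]
This map is injective for $q\leq2r$, because the $x_i$ are polynomial generators of $\QQ[b]$. The cells in the higher layers have weight at least $2r+1$. So for $q\leq 2r$ the projection onto the cone of weight $q$ extends over all higher layers, and these cones split off.

It remains to compute the cokernels. For $r=2$ they form the quotient of $\ZZ[b][\beta]$ by the coefficients of $b(x+y)-b(x)-b(y)-\beta b(x)b(y)$, that is, by the relations $\binom{i+j}{i}b_{i+j-1}=\beta b_{i-1}b_{j-1}$ for $i,j\geq1$. In weights at most three these are
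\[
2b_1=\beta,\qquad 3b_2=2b_1^2,\qquad 4b_3=2b_1b_2,\qquad 6b_3=2b_1^3.
\]
The second relation says that $u$ is a free generator in weight two, with $b_1^2=3u$ and $b_2=2u$. The last two then read $4t=6t=0$. For $r=1$ we also set $\beta=0$, which imposes $2b_1=0$ and $6u=0$.
\end{proof}

\begin{definition}
Let $\phi\colon\kgl\to\MZ\wedge\kgl\to\sT$ be the Hurewicz map followed by the projection onto the summand generated by $u$. Its restriction to $\kq$ factors uniquely through $\sC$, since $H^{4,2}=H^{3,2}=0$. We denote these maps by $\phi$ as well.
\end{definition}

\begin{lemma}
\label{lem:24}
The restriction of $\phi$ to $\sG_3$ is $24\gamma$.
\end{lemma}

\begin{proof}
There are no nonzero maps $\Sigma^{8,4}\kq\to\sT$ for weight reasons, and $[\MZ,\MZ]=\ZZ$ by Lemma~\ref{lem:motives}. So the restriction is a multiple of $\gamma$. Finally $\phi(\alpha)=\phi(2\beta^2)=24$.
\end{proof}

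Let $U$ be the mod-$2$ Thom class of $\MGL$. A mod-$2$ cohomology class of $\MGL$ in bidegree $(2q,q)$ is determined by its values on $\ZZ[b]_q$. By the splitting principle, $\Sq^{2q}U=c_qU$ picks out the coefficient of $b_1^q$. Hence
\begin{equation}
\label{eq:thom}
\langle\Sq^4U,u\rangle=1,\qquad\langle\Sq^6U,t\rangle=1.
\end{equation}

\begin{lemma}
\label{lem:motive-cone}
Let $\sY$ be the cofiber of $\phi\colon\sC\to\sT$. Then $\MZ\wedge\sY$ is $4$-connective, and $\upi_4(\MZ\wedge\sY)$ is generated by the image of $u\in\CH_2(\MZ)=\CH_4(\sT)$.
\end{lemma}

\begin{proof}
Since $\eta$ acts trivially on $\MZ$, Theorem~\ref{thm:kq} gives
\[
\MZ\wedge\kgl\simeq(\MZ\wedge\kq)\vee\Sigma^{2,1}(\MZ\wedge\kq).
\]
Thus $\CH_q(\kgl)=\CH_q(\kq)\oplus\CH_{q-1}(\kq)$. By Lemma~\ref{lem:motives}, the groups $\CH_q(\kq)$ vanish for $q<0$ and are $\ZZ$, $0$, $\ZZ\{u\}$, $\ZZ/2\{t\}$ for $q=0,1,2,3$. Put $\sP=\Sigma^{4,2}\MZ\vee\Sigma^{6,3}\MZ/2$. The classes $1,u,t$ define a map $f\colon\MZ\vee\sP\to\MZ\wedge\kq$. By triangularity, the cofiber of $f\vee\Sigma^{2,1}f$ is that of a map $\Sigma^{8,4}\MZ/2\to\sR_4$. So the cofiber of $f$, which is also the cofiber of $\sP\to\MZ\wedge\sC$, is $4$-connective.

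By definition, $\phi$ sends $u$ to a generator of $\CH_2(\sT)=\ZZ$. On $\MGL$ we have $\pr_2\phi=\Sq^4U$, since $\phi$ takes the values $3$ and $2$ on $b_1^2$ and $b_2$. Hence $\Sq^2\pr_2\phi=\Sq^2(c_2U)=c_3U=\Sq^6U$. By \eqref{eq:thom}, $\phi$ sends $t$ to the nonzero element of $\CH_3(\sT)=\ZZ/2$. By triangularity again, the cofiber of $\sP\to\MZ\wedge\sT$ is $\Sigma^{8,4}\MZ/6\{u\}\vee\Sigma^{4,2}\sR_3$. The module $\MZ\wedge\sY$ is the cofiber of a map from a $4$-connective module to this one.
\end{proof}

\begin{lemma}
\label{lem:hurewicz}
Let $\sE$ be effective and bounded below. Suppose that $\MZ\wedge\sE$ and $\sE[\eta^{-1}]$ are $m$-connective, and that $\upi_{m+(w)}(\MZ\wedge\sE)=0$ for $w\gg0$. Then $\sE$ is $m$-connective.
\end{lemma}

\begin{proof}
Since $\MZ$ is connective with $\upi_0\MZ=(\upi_0\unit)/\eta$, every $r$-connective $\sE'$ satisfies $\upi_r(\MZ\wedge\sE')=(\upi_r\sE')/\eta$. The homotopy modules of $\sE/\eta$ are killed by $\eta^2$. It follows that $\sE/\eta$ is $m$-connective, and that $\upi_m(\sE/\eta)$ vanishes in large weights.

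Suppose that $\sE$ is $r$-connective with $r<m$, and let $A=\upi_r\sE$. By the above, multiplication by $\eta$ on $A$ is surjective, and it is injective in large weights. Since $A[\eta^{-1}]=0$, there is an $N\geq0$ such that $A$ vanishes in weights $\geq N$. View $A$ as an object in the heart of the homotopy $t$-structure, and consider
\[
\sE\to\Sigma^{r,0}A\xrightarrow{\eta^N}\Sigma^{r-N,-N}A.
\]
The target has no homotopy sheaves in weight zero, and $\sE$ is effective, so this map is null. It is also surjective on $\upi_r$. Hence $A=0$.
\end{proof}

\begin{theorem}
\label{thm:cofiber}
The spectrum $\sC$ is $2$-connective, and $\phi\colon\pi_2\sC\to\pi_2\sT$ is an isomorphism. Define $\iota\colon S^{4,2}\to\sC$ by $\phi\iota=1$, and set $\nu:=\partial\iota\in\pi_{3,2}\unit$. Then $\phi\colon\pi_3\sC\to\pi_3\sT$ is surjective, and its kernel is generated as a $\KMW$-module by $\iota\circ\nu$.
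\end{theorem}

\begin{proof}
A module built from cells $\Sigma^{p,q}\MZ$ with $p\geq2q$ has $\upi_{s+(w)}=0$ for $w>s$. This applies to $\MZ\wedge\MZ$ and $\MZ\wedge\kgl$, and $\MZ\wedge\kq$ is a retract of the latter. So each $\upi_s(\MZ\wedge\sY)$ vanishes in large weights. Moreover $\sY$ is effective and bounded below, and $\sY[\eta^{-1}]=\Sigma^{1,0}\sC[\eta^{-1}]$ is $5$-connective. By Lemmas~\ref{lem:motive-cone} and~\ref{lem:hurewicz}, $\sY$ is $4$-connective. This proves everything except the description of the kernel.

Since $\phi\iota$ is the suspended unit of $\MZ$, there is a map of cofiber sequences
\[
\begin{tikzcd}
S^{4,2}\ar[r]\ar[d,"\iota"]&\sT\ar[r]\ar[d,equal]&\Sigma^{4,2}(\MZ/\unit)\ar[r]\ar[d]&S^{5,2}\ar[d,"\iota"]\\
\sC\ar[r,"\phi"]&\sT\ar[r]&\sY\ar[r]&\Sigma^{1,0}\sC.
\end{tikzcd}
\]
The unital map $\kq\to\kgl\to\MZ$ induces $\sC\to\MZ/\unit$. Consider the composite
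\[
g\colon S^{8,4}\xrightarrow{\iota}\Sigma^{4,2}\sC\to\Sigma^{4,2}(\MZ/\unit)\to\sY.
\]
Its image in $\pi_3\sC$ is $\pm\iota\circ\nu$. The Hurewicz image of $\iota$ is $u$, so that of $g$ is the generator in Lemma~\ref{lem:motive-cone}. Hence the cone of $g$ satisfies the hypotheses of Lemma~\ref{lem:hurewicz} with $m=5$, and $g$ generates $\pi_4\sY$.
\end{proof}

\section{The square of the second Hopf map}
\label{section:nu}

We have $\eta\nu=0$, because $\eta\iota\in\pi_{2+(3)}\sC=0$. The twist on $S^{3,2}\wedge S^{3,2}$ is $-1$, so $2\nu^2=0$. Thus the submodule $\KMW\nu^2\subset\pi_2\unit$ is a quotient of $\kmil$. This section proves that it is a free $\kmil$-module and a direct summand.

Let $\mathcal{A}$ be the bigraded endomorphism ring of $\MZ/2$ over $F_0$. By \cite{voevodsky.reduced} and \cite{hko}, it is a free left module over $h^{\ast,\ast}(F_0)=\kmil(F_0)[\tau]$ on the admissible monomials in the squares. Here $\Sq^{2i}$ has bidegree $(2i,i)$, $\Sq^{2i+1}=\Sq^1\Sq^{2i}$, and $\rho$ is central. The Cartan formula and the Adem relations give the following identities in $\mathcal{A}$:
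\begin{gather}
\Sq^1\tau=\tau\Sq^1+\rho,\qquad\Sq^{2i}\tau=\tau(\Sq^{2i}+\rho\Sq^{2i-1}),\label{eq:cartan}\\
\Sq^4\Sq^4=\Sq^6\Sq^2+\tau\Sq^7\Sq^1.\label{eq:adem}
\end{gather}
Let $p\colon\MZ/2\to\sK$ be the cofiber of $\tau$. Then $\pi_0\sK=\kmil$ and $\upi_s\sK=0$ for $s\neq0$. By \eqref{eq:cartan} there are maps $\sq^{2i}\colon\sK\to\Sigma^{2i,i}\sK$ with $\sq^{2i}p=p\,\Sq^{2i}$.

\begin{lemma}
\label{lem:adem}
The relation $\sq^4\sq^4=\sq^6\sq^2$ holds in $[\sK,\Sigma^{8,4}\sK]$.
\end{lemma}

\begin{proof}
By \eqref{eq:adem} the two sides agree after composition with $p$. We have $[\MZ/2,\Sigma^{\ast,\ast}\sK]=\mathcal{A}/\tau\mathcal{A}$. So composition with $p$ is injective on $[\sK,\Sigma^{8,4}\sK]$ provided that right multiplication by $\tau$
\[
(\mathcal{A}/\tau\mathcal{A})^{7,4}\to(\mathcal{A}/\tau\mathcal{A})^{7,5}
\]
is surjective. The admissible monomials whose degree exceeds their weight by two are $\Sq^4$, $\Sq^3$ and $\Sq^2\Sq^1$. For $j\geq3$, the group $\kmil_j(F_0)$ is spanned by $\rho^j$ \cite{bass-tate}. The target is therefore spanned by $\rho^3\Sq^4$, $\rho^4\Sq^3$ and $\rho^4\Sq^2\Sq^1$. Modulo $\tau\mathcal{A}$, the identities \eqref{eq:cartan} give
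\[
\Sq^4\Sq^1\tau=\rho\Sq^4,\qquad\Sq^5\tau=\rho\Sq^4+\rho^2\Sq^3,\qquad\Sq^3\Sq^1\tau=\rho\Sq^2\Sq^1+\rho\Sq^3.
\]
Multiplying these by $\rho^2$, $\rho^2$ and $\rho^3$ proves surjectivity.
\end{proof}

\begin{theorem}
\label{thm:kervaire}
There is a natural $\KMW$-linear map $\kappa\colon\pi_{2+(\star)}\unit\to\kmil_{4-\star}$ with $\kappa(\nu^2)=1$.
\end{theorem}

\begin{proof}
Pulling back $\kq\to\sC$ along $\iota$ gives a cofiber sequence $\unit\to\sC_\nu\to S^{4,2}$, in which $\sC_\nu$ is the cone of $\nu$. The groups $[\sC_\nu,\sK]$ and $[\sC_\nu,\Sigma^{4,2}\sK]=[\sC_\nu,\Sigma^{4,2}\MZ/2]$ have order two. The first is generated by the composite $e\colon\sC_\nu\to\kq\to\MZ/2\to\sK$. The top cell of $\sC_\nu$ maps to $u\in\CH_2(\kq)$, so \eqref{eq:thom} shows that $\sq^4e\neq0$.

Define $\sB$ and $\sE$ by the fiber sequences
\[
\sB\to\sK\xrightarrow{\sq^2}\Sigma^{2,1}\sK,\qquad\sE\to\Sigma^{4,2}\sK\xrightarrow{\sq^4}\Sigma^{8,4}\sK.
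\]
Then $\upi_s\sB=0$ for $s\neq0$, while $\sE$ is $2$-connective with $\pi_{3+(n)}\sE=\kmil_{4-n}$. Since $[\sC_\nu,\Sigma^{2,1}\sK]=0$, the class $e$ lifts to $\sB$. This lift restricts to a map $\unit\to\sB$, and it induces $\tilde\nu\colon S^{4,2}\to\sB/\unit$ with boundary $\nu$.

By Lemma~\ref{lem:adem}, the composite $\sB\to\sK\xrightarrow{\sq^4}\Sigma^{4,2}\sK$ lifts to $\sE$. As $\pi_0\sE=0$, the lift factors through a map $\lambda\colon\sB/\unit\to\sE$. Define $\kappa$ as
\[
\pi_2\unit\cong\pi_3(\sB/\unit)\xrightarrow{\lambda}\pi_3\sE.
\]
Then $\kappa(\nu^2)=\lambda\tilde\nu\circ\nu$. Since $\sq^4e\neq0$, the map $\lambda\tilde\nu$ lifts the generator of $\pi_{4,2}\Sigma^{4,2}\sK$. If $\lambda\tilde\nu\circ\nu$ were zero, then $\lambda\tilde\nu$ would extend over $\Sigma^{4,2}\sC_\nu$. The extension would lift $\Sigma^{4,2}e$ to $\sE$, contradicting $\sq^4e\neq0$. So $\kappa(\nu^2)$ is the nonzero element of $\kmil_0$.
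\end{proof}

\begin{remark}
By Lemma~\ref{lem:24} and Theorem~\ref{thm:cofiber}, $\pi_{3,2}\unit=\ZZ/24\{\nu\}$. The geometric second Hopf map \cite{dugger-isaksen} is detected by $\Sq^4$. It is thus an odd multiple of $\nu$, and has the same square.
\end{remark}

\section{Spherical classes modulo $24$}
\label{section:spherical}

In this section we assume that $-1=a^2+b^2$ with $a,b\in F$. Call an element of $\pi_s(\MZ/m)$ \emph{spherical} if it comes from $\pi_s(\unit/m)$. The spherical elements form a $\KMW$-submodule. Let $\theta\in h^{0,2}_{24}$ be the periodicity class of Lemma~\ref{lem:theta}.

\begin{lemma}
\label{lem:mod2}
All elements of $\pi_1(\MZ/2)=\tau\kmil$ and $\pi_2(\MZ/2)=\tau^2\kmil$ are spherical.
\end{lemma}

\begin{proof}
Write $\sV=\unit/2$. By Lemma~\ref{lem:kmw}, there is an element $\tilde\tau\in\pi_{1+(-1)}\sV$ with boundary $[-1]$. Its image in $h^{0,1}$ has Bockstein $\{-1\}\neq0$, and so equals $\tau$.

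Let $\sV'$ be obtained from $\sV$ by attaching a $2$-cell along $\eta_\Top$. The corresponding topological spectrum has $\pi_0=\ZZ/2$ and $\pi_1=0$. Hence topology provides a map $\mu\colon\sV\wedge\sV\to\sV'$ of degree one on the bottom cell, and a map $d\colon S^{2,0}\to\sV'$ of degree two on the top cell. The map $\sV\to\MZ/2$ extends over $\sV'$. Since $\pi_{s,0}(\MZ/2)=0$ for $s>0$, the extension sends $d$ to zero and $\mu$ to the product. So $v=\mu(\tilde\tau\wedge\tilde\tau)$ maps to $\tau^2$.

The composite of $\mu$ with the projection $\sV'\to S^{2,0}$ factors through the top cell of $\sV\wedge\sV$. Thus $v$ projects to a multiple of $[-1]^2$. By Lemma~\ref{lem:kmw}, this is $2z$ for some $z\in\KMW_2$. Then $v-d\circ z$ lifts to $\sV$ and still maps to $\tau^2$.
\end{proof}

\begin{lemma}
\label{lem:theta-spherical}
The class $\theta$ is spherical.
\end{lemma}

\begin{proof}
We may replace $F$ by $F_0(a,b)$. This field is nonreal and has transcendence degree at most one over $F_0$. Its cohomological dimension is thus at most three \cite[II.4]{serre}, and $\KMil_4/24=0$.

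Let $\sI$ be the fiber of $\unit\to\sL_0$. The cofiber sequence $\Sigma^{-1,0}\sC\to\sI\to\sG_1$ shows that $\sI$ is $1$-connective. Since $\pi_2(\sL_0/m)=\pi_2(\MZ/m)$, there are exact sequences
\[
\pi_{2+(-2)}(\unit/m)\to h^{0,2}_m\to(\pi_{1+(-2)}\sI)/m
\]
for $m=24$ and $m=2$, compatible with reduction. By \eqref{eq:layers}, $\eta_\Top$ lifts uniquely to $\pi_{1,0}\sI$, and the lift is killed by $2$. By Lemma~\ref{lem:generators}, its image generates the $\KMW$-module $\pi_1\sG_1$. So $\pi_{1+(-2)}\sI$ is the sum of $\KMW_2\eta_\Top$ and the image of the $24$-divisible group $\pi_{2+(-2)}\sC=\KMil_4$. It follows that $(\pi_{1+(-2)}\sI)/24=(\pi_{1+(-2)}\sI)/2$. The obstruction to lifting $\theta$ is therefore the obstruction to lifting its reduction $\tau^2$, which vanishes by Lemma~\ref{lem:mod2}.
\end{proof}

\begin{lemma}
\label{lem:mod24}
All elements of $\pi_3(\MZ/24)$ are spherical.
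\end{lemma}

\begin{proof}
The map $\pi_1\unit\to\pi_1\sL_0=\pi_1\MZ$ is onto, because $\sI$ is $1$-connective. The map $\pi_0\unit\to\pi_0\MZ$ is onto on $24$-torsion subgroups by Lemma~\ref{lem:kmw}. Hence all of $\pi_1(\MZ/24)$ is spherical.

The topological mod-$24$ Moore spectrum has a unital multiplication \cite{oka}. The map $\unit/24\to\MZ/24$ is multiplicative, since a map $\unit/24\wedge\unit/24\to\MZ/24$ is determined by its restriction to the bottom cell. So products of spherical elements are spherical. Now use Lemma~\ref{lem:theta-spherical} and the equality $\pi_3(\MZ/24)=\theta\cdot\pi_1(\MZ/24)$ from Lemma~\ref{lem:theta}.
\end{proof}

\begin{proposition}
\label{prop:level2}
If $-1$ is a sum of two squares in $F$, then $\phi(\pi_3\kq)=24\pi_3\sT$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:24} gives the inclusion $\supset$. For the converse it suffices to show that $\phi$ induces the zero map $\pi_3(\kq/24)\to\pi_3(\sT/24)$.

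Put $\sV_0=\unit$, $\sV_1=\Sigma^{1,0}\sV$ and $\sV_2=\Sigma^{2,1}\sV$. Choose maps $\sV_j\to\unit$ which restrict to $1$, $\eta_\Top$ and $\eta\eta_\Top$ on the bottom cells. By \eqref{eq:layers}, the composite $\sV_j\to\unit\to\kq$ lifts to $\sG_j$. We claim that $\pi_3(\sV_j/24)\to\pi_3(\sL_j/24)$ is onto. For $j=0$ this is Lemma~\ref{lem:mod24}. For $j=1,2$, Lemma~\ref{lem:generators} identifies $\sV_j\to\sL_j$ with the Hurewicz map $\sV_j\to\MZ\wedge\sV_j$. The identity of $\sV$ is killed by $4$, so $\sV/24\simeq\sV\vee\Sigma^{1,0}\sV$, and the claim follows from Lemma~\ref{lem:mod2}.

Going up the tower, we conclude that $\pi_3(\kq/24)$ is the sum of the images of $\pi_3(\unit/24)$ and $\pi_3(\sG_3/24)$. The map $\phi$ is null on $\unit$ and equals $24\gamma$ on $\sG_3$, and the group $\pi_3(\sT/24)$ is killed by $24$.
\end{proof}

\section{The $2$-line}
\label{section:2line}

Now $F$ is again an arbitrary field with $c\neq2$. Set
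\[
D_n:=\{x\in H^{1-n,2-n}\ :\ \pr_2x\in\tau\rho^2\kmil_{-1-n}\}.
\]
This group contains $2H^{1-n,2-n}$. We will use the identity $\pr_{24}(12x)=\inc_2(\pr_2x)$ repeatedly.

\begin{proposition}
\label{prop:image}
The image of $\phi\colon\pi_{3+(n)}\kq\to H^{1-n,2-n}$ is $12D_n$.
\end{proposition}

\begin{proof}
If $c>2$, then $-1$ is a sum of two squares and $\rho^2=0$, so this is Proposition~\ref{prop:level2}. Assume that $F_0=\QQ$.

Let $x$ be in the image. By Proposition~\ref{prop:level2}, $\pr_{24}x$ vanishes over the function field of the conic in Lemma~\ref{lem:conic}. That lemma gives $\pr_{24}x=\inc_2(y)$ for some $y\in\tau\rho^2\kmil$. Hence $\pr_{12}x=0$, and we can write $x=12x'$. Then $\inc_2(\pr_2x')=\inc_2(y)$, so $x'\in D_n$ by Lemma~\ref{lem:theta}.

For the reverse inclusion, let $\bar\sC$ be the cofiber of $\sG_3\to\kq\to\sC$. There is a cofiber sequence $\unit\to\kq/\sG_3\to\bar\sC\xrightarrow{\partial}\Sigma^{1,0}\unit$, whose boundary map extends that of $\sC$. Lemma~\ref{lem:24} provides a map of cofiber sequences
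\[
\begin{tikzcd}
\sG_3\ar[r]\ar[d,"\gamma"]&\sC\ar[r]\ar[d,"\phi"]&\bar\sC\ar[d,"\Phi"]\\
\sT\ar[r,"24"]&\sT\ar[r]&\sT/24.
\end{tikzcd}
\]
Since $\gamma$ is injective on $\pi_2$ and surjective on $\pi_3$, a diagram chase shows:
\begin{itemize}
\item[$(\ast)$] If $z\in\pi_3\bar\sC$ and $x\in\pi_3\sT$ satisfy $\Phi(z)=\pr_{24}x$, then $z$ lifts to an element $z'\in\pi_3\sC$ with $\phi(z')=x$.
\end{itemize}

Work over $\QQ$ for the moment. As $\pi_{3,1}(\kq/\sG_3)=0$, there is a $\zeta\in\pi_{4,1}\bar\sC$ with $\partial\zeta=\eta\eta_\Top^2$. We have $\Phi(\zeta)\in h^{0,1}_{24}(\QQ)=\mu_{24}(\QQ)$, a group of order two generated by $\inc_2\tau$. If $\Phi(\zeta)=0$, then $(\ast)$ and Theorem~\ref{thm:cofiber} give $\eta\eta_\Top^2\in\KMW_3\nu^2$. This is impossible, since complex realization kills $\KMW_3=\pi_{-3,-3}\unit$ and sends $\eta\eta_\Top^2$ to $\eta_\Top^3\neq0$. Thus $\Phi(\zeta)=\inc_2\tau$.

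Return to $F$ and let $x\in D_n$. Choose $a\in\KMW_{-1-n}$ with $\pr_2x=a\cdot\tau\rho^2$, and put $z=a[-1]^2\zeta$. Then $\Phi(z)=\inc_2(\pr_2x)=\pr_{24}(12x)$. The relation $\eta[-1]^2=-2[-1]$ in $\KMW$ gives
\[
\partial z=a[-1]^2\eta\eta_\Top^2=-2a[-1]\eta_\Top^2=0.
\]
By $(\ast)$ there is a $z'\in\pi_3\sC$ with $\phi(z')=12x$ and $\partial z'=0$. This element comes from $\pi_3\kq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:2line}]
Let $N_n$ be the kernel of $\pi_{2+(n)}\unit\to\pi_{2+(n)}\kq$. The map $\partial$ identifies it with the cokernel of $\pi_{3+(n)}\kq\to\pi_{3+(n)}\sC$. By Theorem~\ref{thm:cofiber} and Proposition~\ref{prop:image}, $\phi$ induces an exact sequence
\[
\kmil_{4-n}\xrightarrow{\nu^2}N_n\to H^{1-n,2-n}/12D_n\to0.
\]
The map $\kappa$ of Theorem~\ref{thm:kervaire} is a retraction of the first arrow, and it is defined on all of $\pi_{2+(n)}\unit$. Hence
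\[
(\phi,\kappa)\colon N_n\xrightarrow{\cong}H^{1-n,2-n}/12D_n\oplus\kmil_{4-n}.
\]
Both components are $\KMW$-linear and natural in $F$.

It remains to identify the kernel $12D_n/24H^{1-n,2-n}$ of $H^{1-n,2-n}/24\to H^{1-n,2-n}/12D_n$. Since $\inc_2$ is injective by Lemma~\ref{lem:theta}, the assignment $12x\mapsto\pr_2x$ identifies it with the group of those classes in $\tau\rho^2\kmil_{-1-n}$ which lift to integral cohomology. For $a\in\KMil_{-1-n}$, the integral Bockstein of $\tau\rho^2a$ is $\{-1\}^3a$. So this group is $\tau\Delta_n(F)\cong\Delta_n(F)$.

The last assertion of the theorem holds because $H^{1-n,2-n}$ and $\pi_{2+(n)}\kq$ vanish for $n\geq3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rso}]
The group $\Delta_n(F)$ vanishes if $n\geq0$ or if $\rho^2=0$. In general it is killed by $\rho$, so it vanishes over $\RR$. Over a number field, $\rho$ acts injectively on $\kmil_j$ for $j\geq3$ \cite{bass-tate}, which settles $n\leq-2$. If $F$ has a real embedding, then $\{-1\}^3\neq0$, which settles $n=-1$.

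The field $\QQ_2$ is a completion of $E=\QQ(\sqrt{-7})$, and $\KMil_3(E)=0$ by \cite{bass-tate}. Hence $\{-1\}^3=0$ over $\QQ_2$. The quaternion algebra $(-1,-1)$ does not split over $\QQ_2$, so $\rho^2\neq0$ and $\Delta_{-1}(\QQ_2)=\ZZ/2$.

Since $\mu_{24}^{\otimes3}\cong\mu_{24}$, the group $h^{2,3}_{24}$ is the $24$-torsion in the Brauer group. By class field theory, $h^{2,3}_{24}(E)\to h^{2,3}_{24}(\QQ_2)\cong\ZZ/24$ is onto. Every class in $h^{2,3}_{24}(E)$ lifts to integral cohomology, because $\KMil_3(E)=0$. Thus $H^{2,3}(\QQ_2)/24\cong\ZZ/24$. Finally $\kmil_5(\QQ_2)=0$, and Theorem~\ref{theorem:2line} gives $N_{-1}\cong\ZZ/12$.
\end{proof}

\begin{remark}
\label{rem:snake}
The proof of \cite[Theorem 5.8]{rso.second} identifies $N_n$, apart from the multiples of $\nu^2$, with the kernel of the map
\[
h^{1-n,2-n}_{24}/\inc_2(\tau\rho^2\kmil_{-1-n})\to\KMil_{2-n}/\{-1\}^3\KMil_{-1-n}
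\]
induced by the Bockstein. This kernel is our $H^{1-n,2-n}/12D_n$. The snake lemma is then used there to equate it with $H^{1-n,2-n}/24$. That step requires the Bockstein to be injective on $\tau\rho^2\kmil_{-1-n}$, which means $\Delta_n(F)=0$.

The example can also be checked against the $E^2$-pages in \cite[Theorems 2.6 and 3.9]{rso.second}. For $\pi_{1,-1}\unit$ over $\QQ_2$, the second slice contributes $\ZZ/12$ to the kernel. The contributions $h^{2,4}/\Sq^2h^{0,3}$ and $h^{5,5}$ of the third and fourth slices are zero.
\end{remark}

\appendix

\section{Milnor $K$-theory and motivic cohomology modulo $24$}

We use three standard results. First, for $m$ prime to $c$ and $p\leq q$, the norm residue theorem identifies $h^{p,q}_m$ with the Galois cohomology group $H^p(F,\mu_m^{\otimes q})$ \cite{voevodsky.mod2}, \cite{voevodsky.modl}. Second, let $Q$ be the conic $x^2+y^2+z^2=0$. In characteristic zero, the kernel of $\kmil(F)\to\kmil(F(Q))$ is $\rho^2\kmil(F)$ \cite[Theorem 2.1]{ovv}. Third, the map $\KMW_j\to\KMil_j\times\Witt(F)$ is injective, where $\Witt(F)$ is the Witt ring \cite{morel.puissances}, \cite{gsz}. It sends $[a]$ to $(\{a\},\langle a\rangle-1)$, and the hyperbolic plane $\mathsf{h}$ to $(2,0)$.

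\begin{lemma}
\label{lem:theta}
There is a class $\theta\in h^{0,2}_{24}(F_0)$, reducing to $\tau^2$, such that $\theta\colon h^{p,q}_m\to h^{p,q+2}_m$ is bijective for $p\leq q$ and $m\mid24$. For $m\mid 24$, the map $\inc_m\colon h^{p,p+1}_m\to h^{p,p+1}_{24}$ is injective.
\end{lemma}

\begin{proof}
The group $(\ZZ/24)^\times$ has exponent two, so the Galois module $\mu_{24}^{\otimes2}$ is trivial. Let $\theta$ be a generator. The first claim follows. It identifies the reduction $h^{p-1,p+1}_{24}\to h^{p-1,p+1}_{24/m}$ with the surjection $\KMil_{p-1}/24\to\KMil_{p-1}/(24/m)$. The long exact coefficient sequence now gives the second claim.
\end{proof}

\begin{lemma}
\label{lem:conic}
In characteristic zero, the kernel of $h^{p,p+1}_{24}(F)\to h^{p,p+1}_{24}(F(Q))$ is $\inc_2(\tau\rho^2\kmil_{p-2})$.
\end{lemma}

\begin{proof}
Let $y$ be in the kernel. The conic is rational over $F(\sqrt{-1})$, so $y$ vanishes over that field, and the transfer gives $2y=0$. Since $2y=\inc_{12}(\pr_{12}y)$, Lemma~\ref{lem:theta} shows that $\pr_{12}y=0$. Thus $y=\inc_2(\tau x)$ with $x\in\kmil_p$. By Lemma~\ref{lem:theta} for $F(Q)$, such a class vanishes over $F(Q)$ if and only if $x$ does, that is, if and only if $x\in\rho^2\kmil_{p-2}$.
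\end{proof}

\begin{lemma}
\label{lem:kmw}
Suppose that $-1=a^2+b^2$ in $F$. Then $2[-1]=0$ and $[-1]^2\in2\KMW_2$. Every lift to $\KMW$ of an element of $\KMil$ killed by $24$ is again killed by $24$.
\end{lemma}

\begin{proof}
The Pfister form $\langle1,1,1,1\rangle$ is isotropic, hence hyperbolic, so $4\Witt(F)=0$. The first and last claims follow from the embedding into $\KMil_j\times\Witt(F)$. If $ab=0$, then $\{-1,-1\}=2\{\sqrt{-1},-1\}=0$, and so $[-1]^2=0$. Otherwise the Steinberg relation gives $0=\{-a^2,-b^2\}=\{-1,-1\}+4\{a,b\}$, and so $[-1]^2=-2\mathsf{h}[a][b]$.
\end{proof}

\end{document}
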